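\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Sharply $2$-transitive groups with algebraic translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\pchar}{p\text{-}\mathrm{char}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}

\begin{document}
\maketitle

\section*{Abstract}
A sharply $2$-transitive group $\Gamma$ splits if $\Gamma\cong N^\times\ltimes N$ for a near-field $N$. Linear groups of permutational characteristic $p\neq2$ are known to split. We remove the assumption of finite dimension. Suppose that in some representation of $\Gamma$, of any dimension, a product of two involutions acts non-trivially and satisfies a polynomial equation of degree $d$. We prove that $\Gamma$ splits if $p=0$ or $p>(d+1)^2$. For $p=0$ this characterizes the split groups. We deduce that sharply $2$-transitive subgroups of $\GL_n(D)$ split, for every division ring $D$, when $p>(n+1)^2$. In contrast, we show that $\GL_2(D)$ can contain a non-split group with $p=0$.

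\section{Introduction}
A permutation group is sharply $2$-transitive if it acts regularly on the ordered pairs of distinct points. The basic example is the affine group $N^\times\ltimes N$ of a near-field $N$, and groups of this form are said to \emph{split}. Zassenhaus proved in the 1930s that every finite sharply $2$-transitive group splits. To each sharply $2$-transitive group $\Gamma$ one attaches a permutational characteristic $\pchar(\Gamma)$ (see Section \ref{sec:s2t}), which equals $\Char(N)$ in the split case. Non-split groups are now known in characteristic $2$ \cite{RST,TZ}, in characteristic $0$ \cite{RT} and in every sufficiently large prime characteristic \cite{AAT}. See \cite{Te} for a recent survey.

Glasner and Gulko \cite{GG1} proved that a sharply $2$-transitive group $\Gamma<\GL_n(F)$ splits if $\pchar(\Gamma)\neq2$ and the field $F$ has characteristic different from $2$. Glauberman, Mann and Segev \cite{GMS} removed the condition on $F$. When $\pchar(\Gamma)$ is an odd prime they need only that any three involutions generate a linear or a solvable group. When $\pchar(\Gamma)=0$ they assume that all of $\Gamma$ is linear. The condition $\pchar(\Gamma)\ne2$ has to stay, since there are non-split groups of characteristic $2$ in $\mathrm{SL}_3(\mathbb{R})$ \cite{GG2} and even in $\mathrm{SL}_3(\Z)$ \cite{AA}.

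Finite dimension over a field is far from necessary for splitting. It already fails for the affine group of a division ring that is infinite dimensional over its center. Our main theorem replaces it by a condition on a single element. A \emph{translation} is a product of two distinct involutions.

\begin{theorem}\label{main}
Let $\Gamma$ be a sharply $2$-transitive group with $p=\pchar(\Gamma)\neq2$. Let $\rho:\Gamma\to\GL(V)$ be a representation on a vector space of any dimension over any field $F$. Assume that, for some translation $t$, the operator $\rho(t)$ is not the identity and is annihilated by a non-zero polynomial of degree $d$ over $F$. If $p=0$ or $p>(d+1)^2$, then $\Gamma\cong N^\times\ltimes N$ for a near-field $N$.
\end{theorem}

In characteristic $0$ the hypothesis cannot be weakened, because it is equivalent to the conclusion.

\begin{cor}\label{cor}
Let $\Gamma$ be sharply $2$-transitive with $p=\pchar(\Gamma)\ne2$.
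\begin{enumerate}
\item If $p=0$, then $\Gamma$ splits if and only if it embeds in the unit group of an associative algebra over a field so that some translation is algebraic.
\item If $\Gamma$ embeds in the unit group of a locally finite dimensional algebra over a field, then $\Gamma$ splits. In particular this holds if $\Gamma$ is a finitary linear group.
\end{enumerate}
\end{cor}

It is natural to ask whether the theorem of \cite{GG1,GMS} holds over division rings. The answer is positive in large permutational characteristic and negative in permutational characteristic $0$. In degree $2$ we settle every case.

\begin{theorem}\label{skew}
\begin{enumerate}
\item Let $D$ be a division ring and let $\Gamma<\GL_n(D)$ be sharply $2$-transitive, with $p=\pchar(\Gamma)$. Then $\Gamma$ splits in each of the following cases:
\begin{enumerate}
\item $p>(n+1)^2$;
\item $n=2$ and $p$ is an odd prime;
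\item $p=0$ and some translation is algebraic over the center of $D$.
\end{enumerate}
\item For $p=0$, and also for $p=2$, there are a division ring $D$ and a non-split sharply $2$-transitive group $\Gamma<\GL_2(D)$ with $\pchar(\Gamma)=p$.
\end{enumerate}
\end{theorem}

For odd $p$ some bound on $d$ is needed in Theorem \ref{main}, since the regular representations of the groups of \cite{AAT} have $d=p$. We do not know whether our quadratic bound is of the right order. In particular, Theorem \ref{skew} leaves open the primes $5\le p\le(n+1)^2$ when $n\geq3$. A quadratic bound also occurs in Mochizuki's version of Kolchin's theorem over division rings \cite{Mo}.

Algebraic groups are not available in this generality. We work instead with the Lie algebra spanned by the logarithms of the translations. It satisfies an Engel identity on the $(-1)$-eigenspace of an involution. We then follow the strategy of Kostrikin and Zelmanov for Engel Lie algebras \cite{Ko,Ze}, passing from ad-nilpotent elements to Jordan elements, then to sandwiches, and finally to local nilpotence. The main difficulty is that the Engel identity is known on only one of the two eigenspaces. It is dealt with in Theorem \ref{engel}.

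\section{Preliminaries}
\subsection{Sharply $2$-transitive groups}\label{sec:s2t}
The facts in this paragraph can be found in \cite[Section 2]{GG1} or \cite{Ke}. Let $\Gamma$ be sharply $2$-transitive. Its involutions form a conjugacy class $J$, and any two distinct points are exchanged by an involution. If involutions have no fixed points, one sets $\pchar(\Gamma)=2$. Assume now that they have fixed points. Then the given action is isomorphic to the action on $J$ by conjugation, and we identify the two. The translations form a single conjugacy class $T$. They have no fixed points, and every non-trivial power of a translation is a translation. Their common order is an odd prime $p$ or infinity, and accordingly $\pchar(\Gamma)$ is $p$ or $0$.

If $\Gamma$ has a regular abelian normal subgroup, then it splits \cite[Theorem 7.6C]{DM}. We write $\Delta=\langle T\rangle$.

\begin{lemma}\label{normal}
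Let $\Gamma$ be sharply $2$-transitive with $\pchar(\Gamma)\neq2$.
\begin{enumerate}
\item Every non-trivial normal subgroup of $\Gamma$ contains $\Delta$.
\item If $\Delta$ is locally nilpotent, then $\Gamma$ splits.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An element $g\ne1$ of a normal subgroup moves some $j\in J$. So the subgroup contains the translation $gjg^{-1}j$, and hence all of $T$.

(2) Suppose that $1\neq g\in\Delta$ fixes $j\in J$. Take $t\in T$ and put $H=\langle g,t\rangle$. The stabilizer $H_j$ has $j$ as its only fixed point, so it is its own normalizer in $H$. As $H$ is nilpotent, $H_j=H$, which is false because $t$ moves $j$. Thus $\Delta$ acts freely. The subset $Jj$ of $\Delta$ already carries $j$ to every point, so $\Delta=Jj$ is regular. Conjugation by $j$ inverts each element of $Jj$, so $\Delta$ is abelian.
\end{proof}

\subsection{Jordan algebras}
For the rest of this section, $d\ge2$ is an integer and $k$ is an infinite field whose characteristic is $0$ or greater than $4d$. In a Jordan algebra we write $U_ab=2a(ab)-a^2b$, so that $U_a^m a=a^{2m+1}$. The following lemma is well known.

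\begin{lemma}\label{nil}
Let $\mathcal A\neq0$ be a Jordan algebra over $k$ satisfying an identity $a^n=0$. Then $U_w=0$ for some non-zero $w\in\mathcal A$.
\end{lemma}
\begin{proof}
Take $n$ minimal and choose $a$ with $w=a^{n-1}\neq0$. For $b\in\mathcal A$ let $c$ be the coefficient of $\varepsilon$ in $(a+\varepsilon b)^n$. Since $k$ is infinite, $c=0$. In the unital hull of any Jordan algebra one has
\[
a^{n-1}c=\sum_{i=0}^{n-1}\{a^{n-1+i},b,a^{n-1-i}\},
\]
where the triple product is normalized by $\{a,b,a\}=U_ab$. Indeed, this is immediate in special Jordan algebras, where $c=\sum_i a^iba^{n-1-i}$, and the free Jordan algebra on two generators is special by Shirshov's theorem \cite[Chapter 3]{ZSSS}. The terms with $i\geq1$ vanish in $\mathcal A$, so $U_wb=0$.
\end{proof}

\subsection{Lie algebras}
Let $L$ be a Lie algebra over $k$. We denote adjoint maps by the corresponding capital letters: $X=\ad x$, $A=\ad a$, and so on. An element $x$ is a \emph{Jordan element} if $X^3=0$, and a \emph{sandwich} if $X^2=0$. We use two published theorems.

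\begin{theorem}[\cite{KZ}]\label{KZ}
A Lie algebra over $k$ generated by finitely many sandwiches is nilpotent.
\end{theorem}

\begin{theorem}[\cite{FGG}]\label{FGG}
Let $x\in L$ be a Jordan element. The product $\bar a\,\bar b=\frac12\ol{[[a,x],b]}$ makes $L_x=L/\ker X^2$ a Jordan algebra, in which $U_{\bar a}\bar b=\frac14\ol{A^2X^2b}$.
\end{theorem}

Identities such as the following go back to Kostrikin \cite{Ko} and Benkart \cite{Be}.

\begin{lemma}\label{top}
Let $x,y,a\in L$.
\begin{enumerate}
\item Assume that $X^{r+1}=0$, where $1\le r\le2d$. Then $e^{\lambda X}$ is an automorphism of $L$ for each $\lambda\in k$, and $w=X^ra$ satisfies
\[
X^rAX^r=0,\qquad W^2=(-1)^rX^rA^2X^r,\qquad W^3=0.
\]
\item If $y$ is a Jordan element, then so is $y+Y^2a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $(2r)!$ is invertible in $k$, the Leibniz rule shows that $e^{\lambda X}$ is an automorphism. Hence $(\ad e^{\lambda X}a)^n=e^{\lambda X}A^ne^{-\lambda X}$. Compare the coefficients of $\lambda^{2r}$ for $n=1,2$, and those of $\lambda^{3r}$ for $n=3$.

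(2) Put $b=Y^2a$, so that $B=Y^2A-2YAY+AY^2$. As $[y,b]=0$, the maps $Y$ and $B$ commute. By (1) we have $Y^2B=Y^2AY^2=0$, $YB^2=Y^3A^2Y^2=0$ and $B^3=0$. So $(Y+B)^3=0$.
\end{proof}

The next theorem is the main ingredient in the proof of Theorem \ref{main}.

\begin{theorem}\label{engel}
Let $\theta$ be an automorphism of $L$ with $\theta^2=1$, and let $L_0$ and $L_1$ be its eigenspaces for $+1$ and $-1$. Assume that $L_1\neq0$ and that $X^{2d-1}=0$ for all $x\in L_1$. Then $L$ contains a non-zero sandwich.
\end{theorem}

In the next three lemmas we keep these hypotheses and suppose, aiming at a contradiction, that $0$ is the only sandwich. For $y\in L$ we write $y'=\theta y$, so that $Y'=\theta Y\theta$.

\begin{lemma}\label{bch}
If $y\in L$ is a Jordan element, then $(Y^2\theta)^{2d}=0$.
\end{lemma}
\begin{proof}
Let $u=e^{\lambda Y}e^{-\lambda Y'}\in\End(L)[\lambda]$. Let $h(a,b)$ be the Campbell--Hausdorff series truncated after degree $4d$. It is defined over $\Z[1/(4d)!]$ and satisfies $h(-b,-a)=-h(a,b)$. Therefore $s=h(\lambda y,-\lambda y')$ satisfies $\theta s=-s$, that is, $s\in L_1[\lambda]$. Since $k$ is infinite, $S^{2d-1}=0$. Modulo $\lambda^{4d+1}$ we have $u\equiv\sum_{i\le4d}S^i/i!$, and so
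\[
u^{-(d-1)}(u-1)^{2d-1}\equiv0 \pmod{\lambda^{4d+1}}.
\]
The left side is $u^d$ plus a combination of powers $u^i$ with $|i|<d$. Both $u$ and $u^{-1}$ have degree at most $4$ in $\lambda$, so the coefficient of $\lambda^{4d}$ is $(Y^2Y'^2/4)^d$. Finally, $Y^2Y'^2=(Y^2\theta)^2$.
\end{proof}

\begin{lemma}\label{odd}
If $x\in L_1$ and $X^4=0$, then $x=0$.
\end{lemma}
\begin{proof}
Suppose first that $x\in L_1$ is a non-zero Jordan element. Let $z\in L_1$ and $\varepsilon\in k$. Applying Lemma \ref{bch} to $y=e^{\varepsilon Z}x$, for which $y'=-e^{-\varepsilon Z}x$, we get
\[
\bigl(X^2e^{-2\varepsilon Z}X^2e^{2\varepsilon Z}\bigr)^dX^2=0.
\]
Each of the $2d$ exponentials stands between two copies of $X^2$, and $X^4=X^2ZX^2=0$. So the coefficient of $\varepsilon^{4d}$ gives $(X^2Z^2)^{2d}X^2=0$. By Theorem \ref{FGG}, $U_{\bar z}^{2d}=0$ on $L_x$, whence $\bar z^{\,4d+1}=0$.

The image $\mathcal A$ of $L_1$ in $L_x$ is a subalgebra. If $\mathcal A\neq0$, Lemma \ref{nil} yields $w\in L_1$ with $X^2w\ne0$ and $X^2W^2X^2L_1=0$. By Lemma \ref{top}, $X^2w$ is then a non-zero Jordan element of $L_1$, and $(\ad X^2w)^2L_1=0$. Replacing $x$ by this element if necessary, we may assume that $X^2L_1=0$. Now $L_x$ is the image of $L_0$, and its product is zero because $[[L_0,x],L_0]\subseteq L_1$. Hence $X^2A^2X^2=0$ for all $a\in L$. So each $X^2a$ is a sandwich, and thus zero. This makes $x$ a sandwich, a contradiction.

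Now let $x\in L_1$ with $X^4=0$. The elements of $X^3L_0$ are Jordan elements of $L_1$, so $X^3L_0=0$. Consequently $X^3L=X^3L_1\subseteq L_0$. For $z\in L_1$ the map $Z^2$ preserves $L_0$, so $(\ad X^3z)^2=-X^3Z^2X^3=0$ and $X^3z=0$. Thus $X^3=0$, and $x=0$ by the first case.
\end{proof}

\begin{lemma}\label{even}
Every Jordan element lies in $L_0$.
\end{lemma}
\begin{proof}
Throughout the proof $y$ is an arbitrary Jordan element.

\emph{Step 1: if $Y^2y'=0$, then $[y,y']=0$.} The element $e^{\lambda Y}y'=y'+\lambda[y,y']$ is a Jordan element for every $\lambda\in k$. Taking the coefficient of $\lambda^3$ in the cube of its adjoint map shows that $[y,y']$ is one too. It lies in $L_1$, so it vanishes by Lemma \ref{odd}.

\emph{Step 2: if $Y^2\theta Y^2=0$, then $y\in L_0$.} The assumption says that $Y^2Y'^2=0$. Then $(\ad Y^2y')^2=Y^2Y'^2Y^2=0$, so $Y^2y'=0$. By Step 1, $Y$ and $Y'$ commute. Hence $(Y-Y')^4=6Y^2Y'^2=0$, and Lemma \ref{odd} gives $y-y'=0$.

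\emph{Step 3: $[y,y']=0$ for every Jordan element $y$.} Put $\psi_r=(Y^2\theta)^rY^2$ for $r\geq0$. Induction on $r$, using Lemma \ref{top}, shows that for each $a\in L$ the element $c=\psi_ra$ is a Jordan element with $C^2=\psi_rA^2\psi_r$. Note also that $\psi_r\theta\psi_r=\psi_{2r+1}$.

Suppose that $\psi_{2r+1}=0$. Then $C^2\theta C^2=0$, so $\theta c=c$ by Step 2. Since $c\in Y^2L$, we obtain $\psi_{r+1}a=Y^2\theta c=Y^2c=0$. Thus $\psi_{2r+1}=0$ implies $\psi_{r+1}=0$.

By Lemma \ref{bch} there is a least $m$ with $\psi_m=0$. If $m\geq3$, then $r=m-2$ satisfies $2r+1\geq m$, and we get $\psi_{m-1}=0$, a contradiction. So $\psi_2=0$. As $(\ad Y^2y')^2=Y^2Y'^2Y^2=\psi_2$, we have $Y^2y'=0$, and Step 1 applies.

\emph{Step 4: conclusion.} Let $a\in L$ and $b=Y^2a$. By Lemma \ref{top}(2), Step 3 applies to $y+\lambda b$ for all $\lambda\in k$. The coefficient of $\lambda$ gives $[y,b']+[b,y']=0$. Apply $Y$ to this equation. Since $y$ commutes with both $b$ and $y'$, what remains is $Y^2b'=0$. So $Y^2\theta Y^2=0$, and $y\in L_0$ by Step 2.
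\end{proof}

\begin{proof}[Proof of Theorem \ref{engel}]
Take $0\neq x\in L_1$. It is not a sandwich, so there is a largest $r\geq1$ with $X^r\ne0$. Choose $a$ with $y=X^ra\neq0$. By Lemma \ref{top}, $y$ is a Jordan element, and so is $e^{\varepsilon Z}y$ for all $z\in L_1$ and $\varepsilon\in k$. All these elements lie in $L_0$ by Lemma \ref{even}. Hence $y\in L_0$ and $[z,y]\in L_0\cap L_1=0$. So $y$ centralizes the ideal $I=L_1+[L_1,L_1]$. But $y\in I$, because $x\in I$. Therefore $Y^2L\subseteq[y,I]=0$, and $y$ is a non-zero sandwich.
\end{proof}

\section{Proof of the theorem}
In this section $\Gamma$, $p$, $\rho$ and $d$ are as in Theorem \ref{main}. After extending scalars we may assume that $F$ is algebraically closed. By Lemma \ref{normal}(1) the representation $\rho$ is faithful, so we regard $\Gamma$ as a subgroup of $\GL(V)$. We will prove the following.

\begin{theorem}\label{locnil}
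The group $\Delta$ is locally nilpotent.
\end{theorem}

\begin{lemma}\label{unip}
We have $\Char(F)=p$, $d\geq2$, and $(t-1)^d=0$ for all $t\in T$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of roots of the minimal polynomial of $t$, so that $|\Lambda|\leq d$. If $a\geq1$ and $t^a\neq1$, then $t^a$ is conjugate to $t$, so $\xi\mapsto\xi^a$ permutes $\Lambda$. For $p=0$ it follows that $\Lambda$ consists of roots of unity, and taking $a$ divisible by their orders gives $\Lambda=\{1\}$. For $p>0$, a root $\xi\neq1$ would have order $p$, and its powers would give $p-1>d$ elements of $\Lambda$. So $(t-1)^d=0$ in both cases. As $t\ne1$, we have $d\geq2$. Finally, a non-trivial unipotent operator has infinite order if $\Char(F)=0$, and has order a power of $\Char(F)$ otherwise.
\end{proof}

Since $(d+1)^2\geq4d$, the results of Section 2 apply with $k=F$. We will repeatedly use interpolation in the following form. Let a vector valued polynomial have degree less than $p$ in each variable (no condition if $p=0$). If its values at integer points lie in a subspace, then so do its coefficients.

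For an operator $u$ with $(u-1)^d=0$ put $\log u=\sum_{i=1}^{d-1}(-1)^{i-1}(u-1)^i/i$. For $t\in T$ let $x_t=\log t$. Then $x_t^d=0$, and $t^\lambda:=e^{\lambda x_t}$ is a polynomial of degree less than $d$ in $\lambda$, whose values at the integers are the powers of $t$. Define
\[
M=\operatorname{span}_F\{x_t:t\in T\}\subseteq\End(V).
\]
The group $\Gamma$ acts on $M$ by conjugation and permutes the $x_t$ transitively. Conjugation by $t^\lambda$ is $e^{\lambda\ad x_t}$, a polynomial of degree at most $2d-2$. By interpolation, every $\Gamma$-invariant subspace of $M$ is invariant under $\ad x_t$. So $M$ is a Lie algebra, and its $\Gamma$-invariant subspaces are ideals.

Fix $j\in J$ and let $\theta$ be conjugation by $j$. Given $t_1,\dots,t_r\in T$, write $x_i=x_{t_i}$ and consider the following elements of $\End(V)[\lambda]$, where $\lambda=(\lambda_1,\dots,\lambda_r)$:
\begin{equation}\label{u}
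g=t_1^{\lambda_1}\cdots t_r^{\lambda_r},\qquad u=gjg^{-1}j=g\,\theta(g)^{-1}.
\end{equation}
At integer points $u$ takes values in $T\cup\{1\}$. Both $u$ and $u^{-1}$ have degree at most $2(d-1)$ in each variable. Hence
\begin{equation}\label{deg}
u^i\text{ has degree at most }d^2-1\text{ in each variable whenever }|i|\leq\lceil d/2\rceil .
\end{equation}
This estimate is the source of the quadratic bound on $p$.

\begin{prop}\label{id}
We have $(u-1)^d=0$ in $\End(V)[\lambda]$. Moreover, $(\ad x)^{2d-1}=0$ for every $x\in M$ with $\theta x=-x$.
\end{prop}
\begin{proof}
The polynomial $u^{-\lfloor d/2\rfloor}(u-1)^d$ vanishes at all integer points. By \eqref{deg} and interpolation it is zero. Now $u-1$ has no constant term, and its linear part is $\sum_i\lambda_i(x_i-\theta x_i)$. The homogeneous component of degree $d$ of $(u-1)^d$ is the $d$-th power of this linear part, which therefore vanishes for all $\lambda\in F^r$. As $t_1,\dots,t_r$ are arbitrary, $(z-\theta z)^d=0$ for all $z\in M$. If $\theta x=-x$ we get $x^d=0$, and hence $(\ad x)^{2d-1}=0$.
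\end{proof}

\begin{prop}\label{perfect}
If $\Delta$ is not abelian, then $M=[M,M]$.
\end{prop}
\begin{proof}
With $u$ as in \eqref{u}, put $s=\log u$. By Proposition \ref{id} we have $s^d=0$ and $u=e^s$. Also $s$ is a linear combination of any $d$ consecutive powers of $u$, so by \eqref{deg} it has degree at most $d^2-1$ in each variable. Its values at integer points lie in $M$, so $s\in M[\lambda]$.

Let $\partial_i=\partial/\partial\lambda_i$, and let $\equiv$ denote congruence modulo $[M,M][\lambda]$. The formula for the derivative of the exponential, which here involves only denominators dividing $(2d-1)!$, gives
\[
u^{-1}\partial_iu=\sum_{m=0}^{2d-2}\frac{(-\ad s)^m}{(m+1)!}\,\partial_is\equiv\partial_is .
\]
On the other hand, $u$ is a product of the factors $e^{\lambda_lx_l}$ and $e^{-\lambda_l\theta x_l}$. Conjugation by each of them acts trivially on $M[\lambda]$ modulo $[M,M][\lambda]$. So the product rule gives $u^{-1}\partial_iu\equiv x_i-\theta x_i$. Since $s$ has no constant term, and has degree less than $p$ in each variable if $p>0$, we conclude that
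\begin{equation}\label{lin}
s\equiv\sum_i\lambda_i(x_i-\theta x_i).
\end{equation}

By Lemma \ref{normal}(1) we have $\Delta=[\Delta,\Delta]$. So a translation $t$ can be written as $t_1^{e_1}\cdots t_r^{e_r}$, where $t_i\in T$, $e_i\in\Z$, and each translation occurs with total exponent zero. Then $\sum_ie_ix_i=0$. Put $\lambda_i=e_i$. The value of $u$ is $tjt^{-1}j$, which is a translation because $t$ moves $j$. By \eqref{lin} its logarithm lies in $[M,M]$. Since $[M,M]$ is $\Gamma$-invariant, it contains the logarithms of all translations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locnil}]
We may assume that $\Delta$ is not abelian. A $\Gamma$-invariant subspace of $M$ is proper exactly when it omits one, and hence all, of the $x_t$. By Zorn's lemma there is a maximal proper one, $I$. The Lie algebra $L=M/I$ is an irreducible $\Gamma$-module, and it is non-abelian by Proposition \ref{perfect}. Write $\bar x_t$ for the image of $x_t$ in $L$.

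The action of $\Gamma$ on $L$ is faithful. Otherwise Lemma \ref{normal}(1) would give $e^{\lambda\ad\bar x_t}=1$ for all $t\in T$ and $\lambda\in\Z$. By interpolation every $\ad\bar x_t$ would vanish, and $L$ would be abelian.

If $t\in T\cap jJ$, then $j$ inverts $t$, so $\theta\bar x_t=-\bar x_t\neq0$. The $(-1)$-eigenspace of $\theta$ in $L$ is the image of that in $M$. So by Proposition \ref{id} the hypotheses of Theorem \ref{engel} hold, and $L$ contains a non-zero sandwich. The span of all sandwiches is $\Gamma$-invariant, hence equal to $L$. By Theorem \ref{KZ}, $L$ is locally nilpotent.

Let $H$ be generated by $t_1,\dots,t_r\in T$, and let $\mathfrak h\subseteq L$ be the nilpotent subalgebra generated by $\bar x_{t_1},\dots,\bar x_{t_r}$. Each $t_i$ acts on $L$ as $e^{\ad\bar x_{t_i}}$. So $H$ preserves $\mathfrak h$ and acts trivially on the factors of its lower central series. The image of $H$ in $\GL(\mathfrak h)$ is therefore nilpotent. An element of $H$ acting trivially on $\mathfrak h$ commutes with each $e^{\ad\bar x_{t_i}}$ on $L$, so it is central in $H$ by faithfulness. Thus $H$ is nilpotent.
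\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{locnil} with Lemma \ref{normal}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) For sufficiency, apply Theorem \ref{main} to the action of $\Gamma$ on the algebra by left multiplication. Conversely, let $\Gamma=N^\times\ltimes N$ with $p=0$. The additive group of $N$ is torsion free and its non-zero elements are conjugate in $\Gamma$, so it is a $\Q$-vector space. The affine action gives a faithful representation on $N\oplus\Q$ in which $(t-1)^2=0$ for all $t\in T$.

(2) For $p=0$ use (1). For odd $p$, any three involutions generate a linear group, and so $\Gamma$ splits by the theorem of \cite{GMS} quoted in the introduction. A finitary group on $V$ lies in the algebra spanned by $1$ and the operators of finite rank, which is locally finite dimensional.
\end{proof}

\section{Division rings}
We first show that the two characteristics agree when $p$ is large compared with $n$.

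\begin{lemma}\label{cross}
Let $D$ be a division ring and let $\Gamma<\GL_n(D)$ be sharply $2$-transitive of odd prime characteristic $p>n+1$. Then $\Char(D)=p$, and $(t-1)^n=0$ for all $t\in T$.
\end{lemma}
\begin{proof}
Take $t\in T\cap jJ$ with $j\in J$, and a primitive root $a$ modulo $p$. Let $h\in\Gamma$ fix $j$ and carry $jt$ to $jt^a$. Then $hth^{-1}=t^a$, and $h^{p-1}=1$ because it fixes two points. So $G=\langle t,h\rangle$ is the affine group of $\mathbb F_p$.

Suppose that the prime field $K$ of $D$ does not have characteristic $p$. The central idempotent $e=1-\frac1p\sum_{i=0}^{p-1}t^i$ of $KG$ generates an ideal of dimension $(p-1)^2$. It acts as the identity on the module of functions $\mathbb F_p\to K$ with sum zero. This module is absolutely irreducible, since $t$ has $p-1$ distinct eigenvalues on it and $h$ permutes the eigenlines transitively. Hence $eKG\cong M_{p-1}(K)$. The image of $e$ in $M_n(D)$ is non-zero, as $t\neq1$. So $M_n(D)$ contains $p-1$ non-zero orthogonal idempotents, contradicting $n<p-1$.

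Thus $\Char(D)=p$. The matrix $t-1$ is then nilpotent, and so $(t-1)^n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{skew}(1)]
View $D^n$ as a vector space over the center of $D$. Case (c) is a special case of Theorem \ref{main}. Case (a) follows from Lemma \ref{cross} and Theorem \ref{main} with $d=n$.

In case (b) we may assume that $p\geq5$, because every sharply $2$-transitive group of characteristic $3$ splits \cite[Theorem 9.5]{Ke}. By Lemma \ref{cross}, $t+t^{-1}=2$ for all $t\in T$. In other words, $\sigma\tau+\tau\sigma=2$ for all $\sigma,\tau\in J$. Fix $j\in J$. The elements $\sigma-j$, for $\sigma\in J$, then have square zero and anticommute with each other and with $j$. So the elements $j\sigma-1=j(\sigma-j)$ have square zero and anticommute as well, and finitely many of them generate a nilpotent ring. Since the elements $j\sigma$ generate $\Delta$, this group is locally nilpotent, and Lemma \ref{normal}(2) applies.
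\end{proof}

For the second part we show that certain known non-split groups are linear over a division ring. A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. Such groups are torsion free, and the property is preserved by extensions, free products and ascending unions. We use two further results.
\begin{itemize}
\item (Howie \cite{Ho}) Let $A$ and $B$ be locally indicable, and let $w\in A*B$ be cyclically reduced, of length at least $2$, and not a proper power. Then $(A*B)/\langle\!\langle w\rangle\!\rangle$ is locally indicable.
\item (Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL}) If $H$ is locally indicable, then $\Q H$ embeds in a division ring.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{skew}(2)]
It suffices to find a non-split group $\Gamma$ of the required characteristic with a locally indicable subgroup $H$ of index $2$. Indeed, $\Q\Gamma$ is then a free right $\Q H$-module of rank $2$. Left multiplication embeds $\Gamma$ in $\GL_2(\Q H)$, and hence in $\GL_2(D)$ for any division ring $D\supseteq\Q H$.

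For $p=2$ take the non-split sharply $2$-transitive group $(\Z/2\times F_\omega)*F_\omega$ of Tent and Ziegler \cite{TZ}, where $F_\omega$ is free of countable rank. The kernel of its projection to $\Z/2$ is free.

For $p=0$ take the non-split group $\Gamma$ constructed by Rips and Tent \cite{RT} from $G_0=(\Q^\times\ltimes\Q)*\Z$. It is obtained from $G_0$ by taking, transfinitely often, ascending unions and HNN extensions
\[
G^+=\langle G,f\mid f^{-1}jf=j,\ f^{-1}\sigma f=\tau\rangle .
\]
Here $j,\sigma,\tau\in G$ are involutions such that $\langle j,\sigma\rangle$ and $\langle j,\tau\rangle$ are infinite dihedral. We construct compatible homomorphisms $\chi:G\to\{\pm1\}$ with locally indicable kernels along this chain.

On $G_0$, let $\chi$ be the sign of the linear part on the first factor, and trivial on the second. Its kernel is $(\Q_{>0}\ltimes\Q)*\Z*\Z$, which is locally indicable. Suppose that $\chi$ is defined on $G$ and has locally indicable kernel $H$. Then $\chi$ equals $-1$ on every involution, so $G=H\rtimes\langle j\rangle$, and $j\sigma,j\tau$ are non-trivial elements of $H$. Put
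\[
H^+=\langle H,f\mid f^{-1}(j\sigma)f=j\tau\rangle .
\]
Since $j$ inverts $j\sigma$ and $j\tau$, its action on $H$ extends to an automorphism of $H^+$ fixing $f$. Comparing presentations gives $G^+=H^+\rtimes\langle j\rangle$, so $\chi$ extends to $G^+$ with kernel $H^+$. The relator $f^{-1}(j\sigma)f(j\tau)^{-1}$ has length $4$ in $H*\langle f\rangle$ and is not a proper power, because $f^{-1}\neq f$. So $H^+$ is locally indicable by Howie's theorem. At limit stages we take unions. The kernel of the resulting map $\Gamma\to\{\pm1\}$ is the required subgroup.
\end{proof}

\begin{thebibliography}{ZSSS}
\bibitem[AA]{AA} M. Amelio and S. Andr\'e, Non-split sharply 2- and 3-transitive groups in $\mathrm{SL}_n(\Z)$, arXiv:2604.07001.
\bibitem[AAT]{AAT} M. Amelio, S. Andr\'e and K. Tent, Non-split sharply 2-transitive groups of odd positive characteristic, \emph{Int. Math. Res. Not.} 2025, no. 19, rnaf294.
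\bibitem[Be]{Be} G. Benkart, On inner ideals and ad-nilpotent elements of Lie algebras, \emph{Trans. Amer. Math. Soc.} 232 (1977), 61--81.
\bibitem[DM]{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.
\bibitem[FGG]{FGG} A. Fern\'andez L\'opez, E. Garc\'ia and M. G\'omez Lozano, The Jordan algebras of a Lie algebra, \emph{J. Algebra} 308 (2007), 164--177.
\bibitem[GG1]{GG1} Y. Glasner and D. D. Gulko, Sharply 2-transitive linear groups, \emph{Int. Math. Res. Not.} 2014, no. 10, 2691--2701.
\bibitem[GG2]{GG2} Y. Glasner and D. D. Gulko, Non-split linear sharply 2-transitive groups, \emph{Proc. Amer. Math. Soc.} 149 (2021), 2305--2317.
\bibitem[GMS]{GMS} G. Glauberman, A. Mann and Y. Segev, A note on groups generated by involutions and sharply 2-transitive groups, \emph{Proc. Amer. Math. Soc.} 143 (2015), 1925--1932.
\bibitem[Ho]{Ho} J. Howie, On locally indicable groups, \emph{Math. Z.} 180 (1982), 445--461.
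\bibitem[JL]{JL} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, The strong Atiyah and L\"uck approximation conjectures for one-relator groups, \emph{Math. Ann.} 376 (2020), 1741--1793.
\bibitem[Ke]{Ke} W. Kerby, \emph{On Infinite Sharply Multiply Transitive Groups}, Vandenhoeck \& Ruprecht, 1974.
\bibitem[Ko]{Ko} A. I. Kostrikin, \emph{Around Burnside}, Springer, 1990.
\bibitem[KZ]{KZ} A. I. Kostrikin and E. I. Zelmanov, A theorem on sandwich algebras, \emph{Trudy Mat. Inst. Steklov.} 183 (1990), 106--111.
\bibitem[Mo]{Mo} H. Y. Mochizuki, Unipotent matrix groups over division rings, \emph{Canad. Math. Bull.} 21 (1978), 249--250.
\bibitem[RST]{RST} E. Rips, Y. Segev and K. Tent, A sharply 2-transitive group without a non-trivial abelian normal subgroup, \emph{J. Eur. Math. Soc.} 19 (2017), 2895--2910.
\bibitem[RT]{RT} E. Rips and K. Tent, Sharply 2-transitive groups of characteristic 0, \emph{J. Reine Angew. Math.} 750 (2019), 227--238; arXiv:1604.00573.
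\bibitem[Te]{Te} K. Tent, From the Cherlin--Zilber Conjecture via sharply 2-transitive groups to the Burnside problem, arXiv:2606.18207.
\bibitem[TZ]{TZ} K. Tent and M. Ziegler, Sharply 2-transitive groups, \emph{Adv. Geom.} 16 (2016), 131--134.
\bibitem[Ze]{Ze} E. Zelmanov, Lie algebras and torsion groups with identity, \emph{J. Comb. Algebra} 1 (2017), 289--340.
\bibitem[ZSSS]{ZSSS} K. A. Zhevlakov, A. M. Slin'ko, I. P. Shestakov and A. I. Shirshov, \emph{Rings That Are Nearly Associative}, Academic Press, 1982.
\end{thebibliography}

\end{document}
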